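\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathscr P}
\newcommand{\an}{{\rm an}}
\newcommand{\trop}{{\rm trop}}
\newcommand{\Xan}{X^{\rm an}}
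\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tropical local heights in optimal dimension]{Tropical formulas for non-archimedean local heights in optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil, Gubler and K\"unnemann computed the local heights of a projective variety on a tropical toric variety of uncontrolled dimension. We show that one fixed toric variety of dimension $2d+1$ serves for all projective varieties of dimension $d$, all piecewise smooth metrics and all non-trivially valued fields, provided that toric $\Q$-Cartier divisors are allowed. The dimension $2d+1$ is optimal. If effective divisors have to be pull-backs of toric Cartier divisors, then the optimal dimension is given exactly by an extremal problem for linear codes, and it lies between $5d/2$ and $4d$ for large $d$.

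We also prove a tropical formula in dimension $2d+1$ for proper varieties over any non-archimedean field, assuming only that the divisors have no common point.

\bigskip
\noindent MSC: Primary 14G40; Secondary 14M25, 14T25, 32P05, 52B20, 94B65.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a proper variety of dimension $d\geq 1$ over a non-archimedean field $K$. A \emph{N\'eron divisor} $\widehat D=(D,g)$ on $X$ consists of a Cartier divisor $D$ and a Green function $g$ for $D$ of piecewise smooth type on the Berkovich space $\Xan$. Given $d+1$ N\'eron divisors without a common point, there is a local height $\lambda_{\widehat D_0,\dots,\widehat D_d}(X)$. These numbers are the contributions of the finite places to arithmetic intersection numbers. The forms of Chambert-Loir and Ducros \cite{CLD} and the $\delta$-forms of Gubler--K\"unnemann \cite{GK} and Mihatsch \cite{Mih1,Mih2} describe them by integrals which are locally of a polyhedral nature. In this paper, we determine how large a tropical space has to be to carry such a description globally.

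\subsection{The tropical formula}

A morphism $\psi\colon X\to X_\Sigma$ to a toric variety induces a map $\psi_\trop$ from $\Xan$ to the tropical toric variety $N_\Sigma$. Burgos Gil, Gubler and K\"unnemann \cite{BGK} developed $\delta$-forms, Green functions and a $*$-product on $N_\Sigma$. Their main result \cite[Theorem 8.2.3]{BGK} assumes that $X$ is projective and that $D_0,\dots,D_d$ intersect properly. It provides a closed embedding $\psi$ such that every $\widehat D_i$ is the pull-back of a toric divisor with a tropical Green function $\widehat E_i=(E_i,g_{i,\trop})$, and such that
\begin{equation}\label{eq:formula}
\lambda_{\widehat D_0,\dots,\widehat D_d}(X)=\bigl(\widehat E_0*\dots*\widehat E_d*(C,0)\bigr)(1)
\end{equation}
for the tropical cycle $C=\psi_{\trop,*}(X)$. Finitely many $\delta$-forms can be tropicalized at the same time \cite[\S 1.11]{BGK}.

The embedding is assembled from all local charts needed to describe the Green functions. Hence the construction gives no bound for $\dim X_\Sigma$, even if $X$ and the divisors are fixed.

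\subsection{A universal toric variety}

Our first result replaces $X_\Sigma$ by a toric variety which depends only on $d$. We allow the $E_i$ to be $\Q$-Cartier, which is harmless in \eqref{eq:formula} by multilinearity. Let $\edim X$ be the largest dimension of a Zariski tangent space of $X_{\overline K}$. The precise meaning of \emph{tropicalizing} a N\'eron divisor is given in \S\ref{ss:notation}.

\begin{theointro}\label{thmA}
For $n\geq 2d+1$, there is a projective simplicial fan $\Sigma$ of dimension $n$, depending only on $d$ and $n$, with the following property. Let $X$ be a $d$-dimensional projective variety over a non-trivially valued field $K$. Let $\widehat D_0,\dots,\widehat D_d$ be N\'eron divisors on $X$ which intersect properly, and let $\beta_1,\dots,\beta_r$ be $\delta$-forms on $\Xan$. Then there is a finite and universally injective morphism $\psi\colon X\to X_\Sigma$ such that:
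\begin{enumerate}
\item Every $\widehat D_i$ is tropicalized by a tropical N\'eron divisor $\widehat E_i$ on $N_\Sigma$.
\item Every $\beta_j$ is the pull-back of a $\delta$-form on $N_\Sigma$.
\item The divisors $E_0,\dots,E_d$ intersect $C=\psi_{\trop,*}(X)$ properly and \eqref{eq:formula} holds.
\item The morphism $\psi$ is a closed embedding if $n\geq 2d+\edim X$. If the $D_i$ are effective, then $n\geq d+\edim X$ is enough.
\end{enumerate}
\end{theointro}

In particular, a smooth variety with effective divisors is embedded in dimension $2d+1$. If only $\delta$-forms are to be tropicalized, then one can use $X_\Sigma=\PP^{2d+1}$, see Corollary \ref{cor:Pn}.

\subsection{Cartier divisors and linear codes}

If the $E_i$ are required to be Cartier, as in \cite{BGK}, then the answer is different. Let $\nu(d)$ be the least integer $n\geq 2d+1$ such that for every prime $p$ there is a linear code over $\FF_p$ of length $n+d+1$, dimension $d+1$ and minimum distance at least $d+1$. We have $\nu(d)\leq 4d$ for all $d$, and $\nu(d)>\frac52(d+1)$ for large $d$, see Lemma \ref{lem:nu}.

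\begin{theointro}\label{thmB}
Let $X$, $\widehat D_i$ and $\beta_j$ be as in Theorem \ref{thmA}. Assume either that the $D_i$ are effective and $n\geq\nu(d)$, or that $n\geq\nu(2d+1)$. Then the conclusions of Theorem \ref{thmA} hold with toric Cartier divisors $E_i$, for a projective fan $\Sigma$ of dimension $n$ which may depend on the data.
\end{theointro}

This contains \cite[Theorem 8.2.3]{BGK} for non-trivially valued fields, with the bound $\dim X_\Sigma\leq\max(8d+4,\,2d+\edim X)$.

\subsection{Local heights of proper varieties}

A proper variety need not have a finite morphism to any toric variety, see Remark \ref{rem:hyp}. Chow's lemma does not reduce the problem to \eqref{eq:formula}, as the pulled-back divisors may no longer intersect properly. In \S\ref{ss:heights}, we extend the right-hand side of \eqref{eq:formula} to a \emph{tropical local height} $\lambda_{\widehat E_0,\dots,\widehat E_d}(C)$, which is defined as soon as the $E_i$ have no common point on $C$. It is the integral over $C$ of an explicit $\delta$-form.

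\begin{theointro}\label{thmC}
Let $X$ be a $d$-dimensional proper variety over any non-archimedean field, and let $\widehat D_0,\dots,\widehat D_d$ be N\'eron divisors with $|D_0|\cap\dots\cap|D_d|=\emptyset$. Then there are a birational morphism $\pi\colon X'\to X$ with $X'$ projective, a morphism $\psi\colon X'\to X_\Sigma$ to a smooth projective toric variety of dimension $2d+1$, and tropical N\'eron divisors $\widehat E_i$ tropicalizing the $\pi^*\widehat D_i$, such that the $E_i$ have no common point on $C=\psi_{\trop,*}(X')$ and
\[
\lambda_{\widehat D_0,\dots,\widehat D_d}(X)=\lambda_{\widehat E_0,\dots,\widehat E_d}(C).
\]
\end{theointro}

\subsection{Optimality}

The dimensions $2d+1$ and $\nu(d)$ cannot be lowered for any $d$, even if there are no forms $\beta_j$.

\begin{theointro}\label{thmD}
Let $K=\CC_\ell$ for a prime $\ell$ and let $d\geq1$. For each of the following statements, there are a smooth projective variety $X$ of dimension $d$ and effective, properly intersecting N\'eron divisors $\widehat D_0,\dots,\widehat D_d$ for which it holds.
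\begin{enumerate}
\item If $\psi\colon U\to X_\Sigma$ is a morphism on a dense open subset $U$ of $X\setminus|D_0|$ and $g_0$ is constant on the fibres of $\psi_\trop$, then $\dim X_\Sigma\geq 2d+1$.
\item If $\psi\colon X\to X_\Sigma$ tropicalizes the $\widehat D_i$ with Cartier divisors $E_i$, then $\dim X_\Sigma\geq\nu(d)$.
\end{enumerate}
\end{theointro}

Two points are not settled here. For non-effective $D_i$ and Cartier $E_i$, we only know that the optimal dimension lies between $\nu(d)$ and $\nu(2d+1)$. Moreover, the function $g_0$ in (i) is piecewise linear with irrational slopes. We do not know whether a dimension below $2d+1$ suffices if only $d+1$ model metrics have to be tropicalized.

\subsection{Earlier work and guideline}

Global tropicalizations of smooth forms go back to Jell \cite{Jell}. Bounds for the ambient dimension are known for curves. Baker and Rabinoff \cite[\S 8]{BR} tropicalize a given skeleton faithfully in dimension $3$, and Gunn and Jell \cite{GJ} construct fully faithful tropicalizations of Mumford curves in $(\PP^1)^3$. Gubler, Rabinoff and Werner \cite{GRW} tropicalize skeletons of any dimension, without such a bound. Hrushovski, Loeser and Poonen \cite{HLP} embed $\Xan$ topologically into $\R^{2d+1}$ if $X$ is quasi-projective and $K$ is separable. None of these results expresses a given Green function through a tropicalization on all of $\Xan$. Following \cite{BGK}, Lin \cite{Lin} described the Monge--Amp\`ere measures of semipositive toric metrics on subvarieties of a given toric variety.

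Section \ref{sec:pl} shows that finitely many $\delta$-forms are governed by one bounded piecewise linear map $\tau$ on $\Xan$. In Section \ref{sec:fans}, we construct our fans from Gale's cyclic polytopes \cite{Gale}. Section \ref{sec:trop} is the core of the paper. As in \cite{Cox}, the morphism $\psi$ is given by sections of line bundles. We take monomials with generic exponents in $n+1$ independent perturbations of the sections defining $\tau$. Each perturbation still determines $\tau$, and a dimension count shows that $\tau$ factors through $\psi_\trop$. A small deformation then makes $\psi$ injective. Section \ref{sec:heights} treats local heights and completes the proofs of Theorems \ref{thmA}--\ref{thmC}. Theorem \ref{thmD} is proved in Section \ref{sec:lower}.

\subsection{Notation and conventions}\label{ss:notation}

A non-archimedean field is complete and may be trivially valued. We put $v=-\log|\phantom a|$. Varieties are integral and separated. Closed subsets $Z_0,\dots,Z_d$ of $X$ \emph{intersect properly} if any $k$ of them meet in dimension at most $d-k$. For divisors, this refers to the supports. Non-zero sections $x_0,\dots,x_q$ generating a line bundle define the \emph{Weil metric} $\|s\|=|s|/\max_i|x_i|$. All Green functions are of piecewise smooth type.

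A \emph{polyhedral set} is a finite union of polyhedra. A map $\R^a\to\R^b$ is \emph{piecewise affine} if it is affine on each of finitely many polyhedra covering $\R^a$. We call these objects \emph{rational} if all slopes are rational. There is no condition on the constant terms.

Let $\Sigma$ be a rational fan in $N_\R$ for a lattice $N$ with dual $M$. For $\sigma\in\Sigma$, we have the affine chart $U_\sigma$ with closed orbit $O(\sigma)$. Their tropicalizations are an open subset $N_\sigma$ of $N_\Sigma$ and the stratum $N(\sigma)=N_\R/\langle\sigma\rangle_\R$. Let $\pi_\sigma\colon N_\sigma\to N(\sigma)$ be the projection. We use the $\delta$-forms on $N_\Sigma$ and the pull-back $\psi_\trop^*$ from \cite[\S 4, \S 7.2]{BGK}. Smooth partitions of unity exist on $N_\Sigma$ and on $\Xan$, see \cite[Proposition 3.2.12]{BGJK} and \cite[\S 3.3]{CLD}.

A toric $\Q$-Cartier divisor $E$ has local equations $\chi^{u_\sigma}$ with $u_\sigma\in M_\Q$. They define a function $\ell_E$ on $|\Sigma|$ with $\ell_E|_\sigma=u_\sigma|_\sigma$. We denote the associated tropical divisor by $E$ as well. Its \emph{unbounded locus} $S(E)$ is the union of the strata $N(\sigma)$ with $\ell_E|_\sigma\neq0$. A \emph{tropical N\'eron divisor} is a pair $(E,g_\trop)$ with a function $g_\trop\colon N_\R\to\R$ such that $g_\trop-u_\sigma$ extends to a piecewise smooth function on $N_\sigma$ for every $\sigma$. It \emph{tropicalizes} $(D,g)$ along $\psi\colon X\to X_\Sigma$ if the following conditions hold:
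\begin{itemize}
\item $|D|\subset\psi^{-1}(|E|)\neq X$;
\item $\psi^*(\mu E)=\mu D$ for every integer $\mu$ such that $\mu E$ is Cartier;
\item $g=g_\trop\circ\psi_\trop$ away from $\psi^{-1}(|E|)$.
\end{itemize}

\section{Piecewise affine maps and \texorpdfstring{$\delta$}{delta}-forms}\label{sec:pl}

In this section, $K$ is any non-archimedean field. After two polyhedral lemmas, we pull back $\delta$-forms along piecewise linear maps. This reduces the tropicalization of $\delta$-forms to that of bounded piecewise linear functions.

\subsection{Two polyhedral lemmas}

\begin{lemma}\label{lem:extend}
Let $P\subset\R^a\times\R^b$ be a non-empty polyhedral set which is the graph of a map $f$ defined on a subset of $\R^a$. If $P$ is compact or $f$ is Lipschitz, then $f$ extends to a piecewise affine map $\R^a\to\R^b$. The extension can be chosen rational if $P$ is rational.
\end{lemma}

\begin{proof}
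If $\Delta,\Delta'$ are polytopes in $P$, then the cone generated by $\Delta-\Delta'$ is closed and meets $\{0\}\times\R^b$ only in the origin. Hence $f$ is Lipschitz also in the compact case. For a large integer $c$, McShane's formula
\[
F_i(x)=\min_{(x',y')\in P}\bigl(y_i'+c\|x-x'\|_1\bigr)
\]
extends the $i$-th component of $f$. The minimum over one polyhedron of $P$ is a finite function whose epigraph is a projection of a polyhedron. So $F_i$ is piecewise affine, and it is rational if $P$ is rational.
\end{proof}

\begin{lemma}\label{lem:nbhd}
Let $\Phi\colon W\to\Gm^a$ be a morphism from a variety and let $Z\subset W$ be a closed subset. Then $\Phi_\trop$ maps some open neighbourhood of $Z^\an$ in $W^\an$ into a polyhedral set of dimension at most $\dim Z$.
\end{lemma}

\begin{proof}
Base change induces a closed surjective map of analytifications, so we may assume that $K$ is algebraically closed and non-trivially valued. Integrality of $W$ plays no role here. Let $f_1,\dots,f_r$ be a tropical basis of the ideal of $\overline{\Phi(Z)}$. The intersection $P$ of their tropical hypersurfaces is the tropicalization of $\overline{\Phi(Z)}$, a polyhedral set of dimension at most $\dim Z$ \cite[Theorems 2.6.6, 3.2.3, 3.3.5]{MS}. Write $f_i=\sum_uc_{iu}\chi^u$. The conditions
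\[
|f_i(\Phi(x))|<\max_u|c_{iu}\chi^u(\Phi(x))|\qquad(i=1,\dots,r)
\]
define an open neighbourhood of $Z^\an$. On it, each maximum is attained at least twice, and so $\Phi_\trop(x)\in P$.
\end{proof}

\subsection{Pull-back along piecewise linear maps}

We adapt the diagonal construction of Allermann--Rau \cite{AR} and Mihatsch \cite[\S 4]{Mih1}. Let $F\colon\R^a\to\R^b$ be piecewise affine and let $\zeta$ be a $\delta$-form on $\R^b$ with compact support. On $\R^a\times\R^b$, with coordinates $(x,y)$ and projections $p_1,p_2$, we put
\[
\Gamma_F=\bigwedge_{i=1}^bd'd''\max(y_i,F_i(x)),\qquad F^\sharp\zeta=p_{1*}(\Gamma_F\wedge p_2^*\zeta).
\]
The push-forward is polyhedral and commutes with $d'$ and $d''$ \cite[\S 2]{Mih1}. Hence $F^\sharp\zeta$ is a $\delta$-form on $\R^a$. As $\Gamma_{\rm id}$ is the diagonal, we have ${\rm id}^\sharp\zeta=1\wedge\zeta=\zeta$. For a coordinate projection $p\colon\R^{a'}\to\R^a$, Fubini's theorem gives
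\begin{equation}\label{eq:basechange}
(F\circ p)^\sharp\zeta=p^*F^\sharp\zeta.
\end{equation}

Let $V$ be open in $\Xan$. A map $\tau\colon V\to\R^b$ is called \emph{piecewise linear} if locally $\tau=F\circ\varphi_\trop$, with $\varphi$ a morphism to a torus and $F$ piecewise affine.

\begin{lemma}\label{lem:sharp}
The local forms $\varphi_\trop^*(F^\sharp\zeta)$ glue to a $\delta$-form $\tau^\sharp\zeta$ on $V$ which depends only on $\tau$ and $\zeta$.
\end{lemma}

\begin{proof}
Consider two local presentations of $\tau$. By \eqref{eq:basechange}, we may pass to the product of the tori and assume that $F\circ\varphi_\trop=F'\circ\varphi_\trop$ on $V$. By the definition of $\delta$-forms on $\Xan$ (see \cite{Mih2} or \cite[Remark 7.1.7]{BGK}), it suffices to check
\[
p^*F^\sharp\zeta\wedge T=p^*F'^\sharp\zeta\wedge T.
\]
Here $p$ is a coordinate projection, and $T$ is a tropical cycle on an open set which is obtained from a refinement of $\varphi$. The maps $F\circ p$ and $F'\circ p$ agree on the support of $T$. Using \eqref{eq:basechange} again, we may assume that $p={\rm id}$. The projection formula \cite[Proposition 4.2]{Mih1} gives
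\[
F^\sharp\zeta\wedge T=p_{1*}(\Gamma_F\wedge p_1^*T\wedge p_2^*\zeta).
\]
If $S$ is a $d'$- and $d''$-closed $\delta$-form and $f$ is piecewise affine, then $d'd''f\wedge S=d'd''(fS)$. This form is closed, is supported in the support of $S$, and depends only on the values of $f$ on that support. Applying this $b$ times, we get $\Gamma_F\wedge p_1^*T=\Gamma_{F'}\wedge p_1^*T$.
\end{proof}

\subsection{Truncated tropicalizations}

\begin{lemma}\label{lem:control}
Let $X$ be projective. Given finitely many $\delta$-forms on $\Xan$, there are a very ample line bundle with a Weil metric defined by sections $x_0,\dots,x_q$, and a number $R>0$, such that the piecewise linear map
\[
\tau=\bigl(\min(R,-\log\|x_i\|)\bigr)_{i=0,\dots,q}\colon\Xan\longrightarrow\R^{q+1}
\]
has the following properties.
\begin{enumerate}
\item Each given form is a finite sum of forms $(\rho\circ\tau)\cdot(\Pi\circ\tau)^\sharp\zeta$, with $\rho$ a smooth function, $\Pi$ a linear map and $\zeta$ a compactly supported $\delta$-form.
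\item Each given form which is a piecewise smooth function equals $G\circ\tau$ for a piecewise smooth function $G$ on $\R^{q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a projective embedding of $X$. Charts for $\delta$-forms may be chosen algebraic \cite[Remark 7.1.3]{BGK}. Hence $\Xan$ is covered by finitely many open sets $V$ of the following kind. There are homogeneous polynomials $P_0,\dots,P_c$ of one positive degree such that $V$ is defined by $P_0\neq0$ and by strict inequalities for the $|P_i/P_0|$. For some $b\leq c$, the map $(v(P_i/P_0))_{1\leq i\leq b}$ is bounded on $V$, and on $V$ each given form is the pull-back of a $\delta$-form $\zeta_V$ on $\R^b$ along this map. We may assume that $\zeta_V$ has compact support. Multiplying by powers of $P_0$, we make the degree independent of $V$.

Let $x_0,\dots,x_q$ be the non-zero sections given by all these polynomials and by all monomials of the same degree. Put
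\[
y=(-\log\|x_i\|)_i\colon\Xan\longrightarrow[0,\infty]^{q+1}.
\]
Then $V=y^{-1}(\Omega_V)$ for an open set $\Omega_V$ on which the coordinates belonging to $P_0,\dots,P_b$ are finite. We have $(v(P_i/P_0))_{1\leq i\leq b}=\Pi_V\circ y$ for a linear map $\Pi_V$ involving only these coordinates. Choose relatively compact open subsets $\Omega_V'$ of $\Omega_V$ which cover $y(\Xan)$.

As $R\to\infty$, the map $\tau$ converges uniformly to $y$ with respect to any metric on the compact space $[0,\infty]^{q+1}$. So for large $R$, the sets $\Omega_V'$ cover $\tau(\Xan)$, we have $\tau^{-1}(\Omega_V')\subset V$, and $\Pi_V\circ\tau=\Pi_V\circ y$ on $\tau^{-1}(\Omega_V')$. Let $\rho_V$ be smooth functions supported in $\Omega_V'\cap\R^{q+1}$ whose sum is $1$ on $\tau(\Xan)$; for this purpose, we enlarge the $\Omega'_V$ to open sets by adding points with a negative coordinate. Then the given form equals $\sum_V(\rho_V\circ\tau)(\Pi_V\circ\tau)^\sharp\zeta_V$. For a function, we take $G=\sum_V\rho_V\cdot(\zeta_V\circ\Pi_V)$.
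\end{proof}

\section{Neighborly fans}\label{sec:fans}

Any $d$ ample effective divisors on a $d$-dimensional projective variety have a common point. We therefore need fans in which any $d$ of certain given rays span a cone.

In this section, $N$ is a lattice of rank $n$. A \emph{frame} is a system of generators $e_0,\dots,e_n$ of $N$ satisfying a relation $\sum_j\kappa_je_j=0$ with positive integers $\kappa_j$. Given a frame, a tuple $w=(w_1,\dots,w_m)\in N_\R^m$ is called \emph{general} if any $n$ of the vectors $e_0,\dots,e_n,w_1,\dots,w_m$ are linearly independent. For $I\subset\{1,\dots,m\}$ and $J\subset\{0,\dots,n\}$, let $\sigma_{I,J}$ be the cone generated by the $w_l$ with $l\in I$ and the $e_j$ with $j\in J$.

\subsection{Cyclic polytopes}\label{ss:cyclic}

Let $\Delta\subset\R^n$ be the convex hull of the points $z_t=(t,t^2,\dots,t^n)$ for $t=0,\dots,n+m$. Any $n+1$ of them are affinely independent, so $\Delta$ is simplicial. Call $\{t\}$ and $\{t,t+1\}$ \emph{blocks}. We recall from \cite{Gale} that every set of vertices whose indices are covered by at most $n/2$ blocks spans a proper face. Indeed, a product of at most $n/2$ polynomials $(T-t)^2$ or $(T-t)(T-t-1)$ defines an affine function which is non-negative on $\Delta$ and vanishes exactly at the vertices in these blocks.

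\begin{prop}\label{prop:fanQ}
Let $n\geq2d+1$ and $m=2d+2$. There are a lattice $N$ with a frame, a general tuple $w^0\in N^m$, and a projective simplicial fan $\Sigma$ whose rays are generated by the $e_j$ and the $w_l^0$, with the following property. If $I$ meets $k$ of the pairs $\{2i+1,2i+2\}$ and $k+|J|\leq d$, then $\sigma_{I,J}\in\Sigma$.
\end{prop}

\begin{proof}
Choose a rational point $o$ in the interior of the simplex spanned by $z_0,\dots,z_n$ which lies on no hyperplane through $n$ vertices of $\Delta$. Let $N$ be generated by the vectors $e_j=z_j-o$. Let $w_l^0\in N$ be a positive multiple of $z_{n+l}-o$, and let $\Sigma$ be the fan over the faces of $\Delta-o$.
\end{proof}

\subsection{Integral slopes}

For a prime $p$, consider the following condition.
\begin{itemize}
\item[$C_p(n,d)$:] The standard basis of $\FF_p^n$ can be extended by $d+1$ vectors such that any $d$ of the resulting $n+d+1$ vectors are linearly independent.
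\end{itemize}
These vectors are the columns of a parity check matrix. So $C_p(n,d)$ means that there is a linear code of length $n+d+1$, dimension $d+1$ and minimum distance at least $d+1$. It implies $C_p(n+1,d)$. Conditions of this type also govern the Buchstaber invariants of skeletons of a simplex in toric topology \cite{FM}.

\begin{lemma}\label{lem:nu}
We have $\nu(d)=2d+1$ for $d\leq2$, $\nu(d)\leq4d$ for all $d$, and $\nu(d)>\frac52(d+1)$ for large $d$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, we use Varshamov's greedy argument with $n=4d$. Each new vector has to avoid at most
\[
\sum_{i\leq d}\binom{5d}{i}(p-1)^i\leq(p-1)^d\,4^d(5/4)^{5d}<\bigl(13(p-1)\bigr)^d<p^{4d}
\]
linear combinations of the previous ones. If the last claim failed, then there would be arbitrarily long binary codes whose rate and relative distance are both at least $\delta=2/7$. By \cite{MRRW}, the rate is asymptotically at most $h\bigl(\frac12-\sqrt{\delta(1-\delta)}\bigr)$, where $h$ is the binary entropy function. This number is less than $0.28<2/7$.
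\end{proof}

\begin{prop}\label{prop:fanZ}
Let $n\geq\nu(d)$ and $m=d+1$. There are a frame in $N=\Z^n$ and a subset of $N^m$, Zariski dense in $N_\R^m$, such that every $w$ in this subset has the following property. There is a projective fan $\Sigma$ containing all $\sigma_{I,J}$ with $|I|+|J|\leq d$, and there are effective toric Cartier divisors $F_1,\dots,F_m$ on $X_\Sigma$ with $\ell_{F_l}(e_j)=0$ and $\ell_{F_l}(w_{l'})=\delta_{ll'}$.
\end{prop}

\begin{proof}
Put $p_0=2^{n+d+1}$ and $Q=p_0!$. Let $e_1,\dots,e_n$ be the standard basis and $e_0=-\sum_{j=1}^nQ^{j-1}e_j$. This is a frame. We identify $N_\R$ with the ambient space of $\Delta$ by $\kappa_je_j\mapsto z_j-o$, where $o$ is the barycentre of $z_0,\dots,z_n$. Let $B_l$ be open balls around the points $z_{n+l}-o$, so small that moving these vertices inside the balls does not change the face lattice of $\Delta-o$.

For each prime $p\leq p_0$, fix vectors $\bar w_{l,p}\in\FF_p^n$ as in $C_p(n,d)$. We choose $w_1,\dots,w_m\in N$ successively such that:
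\begin{itemize}
\item[(a)] $w_l\in tB_l$ for some positive integer $t$;
\item[(b)] $w_l\equiv\bar w_{l,p}\pmod p$ for every prime $p\leq p_0$;
\item[(c)] for every set $S$ of at most $d-1$ vectors among the $e_j$ and $w_1,\dots,w_{l-1}$, the image of $w_l$ in $N_S=N/(N\cap\langle S\rangle_\R)$ is not divisible by any prime $p>p_0$.
\end{itemize}
To see that this is possible, consider the points of $tB_l\cap N$ which satisfy (b) and let $t\to\infty$. The lattice $N_S$ has rank $c\geq2$. For a fixed prime $p>p_0$, the proportion of points whose image is divisible by $p$ tends to $p^{-c}$. It is $O(p^{-c})$, uniformly in $p$ and $t$, if we discard the negligible set of points with image $0$. There are at most $p_0$ sets $S$. So the points violating (c) have upper density at most $p_0\sum_{p>p_0}p^{-2}<1$. Since proper algebraic subsets have density zero, we can avoid any such subset in each step. Hence the tuples $w$ obtained in this way are Zariski dense.

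Let $S$ be a set of at most $d-1$ of the vectors $e_j$ and $w_{l'}$ with $l'\neq l$. We claim that the image of $w_l$ in $N_S$ is primitive. It is not divisible by $p$ as soon as $\langle S\rangle_\R$ has a basis $S'\subset N$ such that $S'\cup\{w_l\}$ is linearly independent modulo $p$.

If $p>p_0$, then any $n$ of the $e_j$ are independent modulo $p$. By (c) and induction, the same holds for any $d$ of all the vectors, and so $S'=S$ works. If $p\leq p_0$ and $e_0\notin S$, then $S'=S$ works by (b). If $p\leq p_0$ and $e_0\in S$, let $j\geq1$ be minimal with $e_j\notin S$. We obtain $S'$ by replacing $e_0$ with $e_j+Qe_{j+1}+\dots+Q^{n-j}e_n$. This vector is congruent to $e_j$ modulo $p$, so (b) applies again. The claim follows.

Let $\Sigma'$ be the fan over the faces of the perturbed polytope given by (a). It contains the required cones by \S\ref{ss:cyclic}. By the claim, there is for each $l$ and $S$ some $u\in M$ with $\langle u,w_l\rangle=1$ and $u|_S=0$. Thus the toric prime divisor of the ray through $w_l$ is Cartier on the charts of all required cones. Let $X_\Sigma$ be the normalized blow-up of $X_{\Sigma'}$ in the product of the ideals of these $m$ prime divisors. It is projective and toric, and the blow-up is an isomorphism over these charts. The inverse image ideals define the divisors $F_l$.
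\end{proof}

\section{Global tropicalizations in small dimension}\label{sec:trop}

In this section, $K$ is non-trivially valued and $X$ is a projective variety of dimension $d$. We prove a general tropicalization theorem and then apply it to the fans from Section \ref{sec:fans}.

\subsection{The tropicalization theorem}

Let $A_1,\dots,A_m$ be effective Cartier divisors on $X$ with canonical sections $a_l$ and Green functions $g_l$. For $I\subset\{1,\dots,m\}$, let $X_I$ be the locally closed set on which exactly the $a_l$ with $l\in I$ vanish. We only consider those $I$ for which $X_I\neq\emptyset$, and we put $d_I=\dim X_I$. Let $N$ be a lattice of rank $n$ with a frame, and assume
\begin{equation}\label{eq:dimhyp}
|I|+2d_I<n\qquad\text{for all }I.
\end{equation}
A complete fan $\Sigma$ is \emph{adapted} to $w\in N^m$ if it contains $\sigma_{I,J}$ whenever $|J|\leq d_I$. Finally, let $\Lambda=\Lambda_1\times\dots\times\Lambda_m$ be a product of linear subspaces of $N_\R$ which contains a general tuple.

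\begin{thm}\label{thm:main}
Let $\beta_1,\dots,\beta_r$ be $\delta$-forms on $\Xan$. There is a non-zero polynomial function $f$ on $\Lambda$ with the following property. If $w\in\Lambda\cap N^m$ satisfies $f(w)\neq0$ and if $\Sigma$ is adapted to $w$, then there is a finite and universally injective morphism $\psi\colon X\to X_\Sigma$, whose image meets the torus, such that:
\begin{enumerate}
\item Every $\beta_j$ is the pull-back of a $\delta$-form on $N_\Sigma$.
\item Let $E$ be a toric $\Q$-Cartier divisor with $\ell_E(e_j)=0$ for all $j$ and $b_l=\ell_E(w_l)\in\Z$ for all $l$. Then $\psi^{-1}(|E|)=\bigcup_{b_l\neq0}|A_l|$, and $\sum_lb_l(A_l,g_l)$ is tropicalized by some $(E,g_\trop)$.
\item If $n\geq|I|+d_I+\edim X$ for all $I$, then $\psi$ is a closed embedding.
\end{enumerate}
\end{thm}

\begin{proof}
Choose finitely many very ample line bundles $H_\alpha$, $\alpha\geq1$, and isomorphisms $\Ocal(A_l)\simeq\bigotimes_\alpha H_\alpha^{c_{l\alpha}}$ with $c_{l\alpha}\in\Z$. Endow $H_\alpha$ with the Weil metric of generating sections $x_{\alpha i}$. Then $\gamma_l=-\log\|a_l\|$ is a Green function for $A_l$. Apply Lemma \ref{lem:control} to the forms $\beta_j$ and to the piecewise smooth functions $g_l-\gamma_l$. We get one more very ample bundle $H_0$ with sections $x_{0i}$, a number $R>0$ and a map $\tau$. Put $c_{l0}=0$.

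\medskip\noindent\emph{Step 1: A family of morphisms.}
Let $\Pcal$ be the real vector space of pairs $(w,k)$, with $w\in\Lambda$ and $k=(k_{j\alpha i})$ for $j=0,\dots,n$, such that
\begin{equation}\label{eq:param}
\sum_{j,i}k_{j\alpha i}e_j+\sum_lc_{l\alpha}w_l=0\qquad\text{for every }\alpha.
\end{equation}
The projection $\Pcal\to\Lambda$ is surjective. The fibre over $w\in\Lambda\cap N^m$ contains integral points since the $e_j$ generate $N$. It is invariant under adding $\kappa_j$ to every $k_{j\alpha i}$. Hence the points with positive integral entries are Zariski dense in this fibre.

Let $(w,k)$ be such a point with $w$ general, and let $\Sigma$ be adapted to $w$. The metrized line bundles $L_j=\bigotimes_{\alpha,i}H_\alpha^{k_{j\alpha i}}$ are very ample. For a tuple $s$ of non-zero sections $s_j\in H^0(X,L_j)$, put $\phi_j=-\log\|s_j\|$. By \eqref{eq:param}, the formula
\begin{equation}\label{eq:psi}
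\psi_s^*\chi^u=\prod_js_j^{\langle u,e_j\rangle}\prod_la_l^{\langle u,w_l\rangle}\qquad(u\in M)
\end{equation}
defines a rational map to the torus, and $\psi_{s,\trop}=\sum_j\phi_je_j+\sum_l\gamma_lw_l$.

Call $s$ \emph{regular} if, for every $I$, no $d_I+1$ of the $s_j$ have a common zero on $\overline{X_I}$. This is a Zariski open condition. Let $X_{I,J}\subset X_I$ be the locus where exactly the $s_j$ with $j\in J$ vanish. It is closed in the open set $W_{I,J}$ on which all $a_l$ with $l\notin I$ and all $s_j$ with $j\notin J$ are non-zero.

If $s$ is regular and $X_{I,J}\neq\emptyset$, then $\sigma=\sigma_{I,J}$ belongs to $\Sigma$. For $u\in\sigma^\vee\cap M$, the function \eqref{eq:psi} is regular on $W_{I,J}$. It is invertible there if $u\in\sigma^\perp$, and it vanishes on $X_{I,J}$ otherwise. Hence $\psi_s$ is a morphism $X\to X_\Sigma$ which maps $X_{I,J}$ into $O(\sigma)$. Since $w$ is general, the cones $\sigma_{I,J}$ are simplicial and distinct. It follows that $\psi_s^{-1}(O(\sigma))=X_{I,J}$ and $\psi_s^{-1}(U_\sigma)=W_{I,J}$. On $W_{I,J}^\an$, we have
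\begin{equation}\label{eq:psisigma}
\pi_\sigma\circ\psi_{s,\trop}=\sum_{j\notin J}\phi_j\bar e_j+\sum_{l\notin I}\gamma_l\bar w_l.
\end{equation}
The bars denote images in $N(\sigma)$, which has dimension $n_\sigma=n-|I|-|J|$. Any $n_\sigma$ of the vectors in \eqref{eq:psisigma} form a basis of $N(\sigma)$.

\medskip\noindent\emph{Step 2: Perturbed coordinates.}
We choose, one after the other, sections
\[
t_{j\alpha i}=x_{\alpha i}+\sum_{i'}\varepsilon_{j\alpha ii'}x_{\alpha i'},\qquad \varepsilon_{j\alpha ii'}\in K,\quad v(\varepsilon_{j\alpha ii'})>R.
\]
We require that $t_{j\alpha i}$ does not vanish identically on any irreducible component of the intersection of an $\overline{X_I}$ with the zero sets of some, possibly none, of the earlier sections. Each component excludes a proper affine subspace of coefficients. As the valuation is non-trivial, such a choice is possible. The functions $y_{j\alpha i}=-\log\|t_{j\alpha i}\|$ satisfy
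\begin{equation}\label{eq:y}
\min_iy_{j\alpha i}=0,\qquad\min(R,y_{j0i})=\tau_i\qquad\text{for every }j.
\end{equation}
In Steps 3 and 4, we use the sections $s_j=\prod_{\alpha,i}t_{j\alpha i}^{k_{j\alpha i}}$, so that $\phi_j=\sum_{\alpha,i}k_{j\alpha i}y_{j\alpha i}$. The tuple $s$ is regular, the sets $X_{I,J}$ and $W_{I,J}$ do not depend on $(w,k)$, and $\dim X_{I,J}\leq d_I-|J|$.

\medskip\noindent\emph{Step 3: Generic exponents.}
Fix $I$ and $J$ with $X_{I,J}\neq\emptyset$. On $W_{I,J}^\an$, consider the map
\[
\xi=\bigl((y_{j\alpha i})_{j\notin J,\,\alpha,\,i},\ (\gamma_l)_{l\notin I}\bigr).
\]
Pick $j_0\notin J$. By \eqref{eq:y}, the map $\xi$ is a piecewise affine function of the valuations of the units $t_{j\alpha i}/t_{j_0\alpha0}$ and $a_l/\prod_\alpha t_{j_0\alpha0}^{c_{l\alpha}}$ on $W_{I,J}$. By Lemma \ref{lem:nbhd}, it maps an open neighbourhood $V_{I,J}$ of $X_{I,J}^\an$ into a polyhedral set $P$ with $\dim P\leq d_I-|J|$. We denote the coordinates on $P$ again by $y_{j\alpha i}$ and $\gamma_l$. After shrinking $P$, we may assume that $\min_iy_{j\alpha i}=0$ on $P$ and that $\min(R,y_{j0i})$ does not depend on $j\notin J$. Then $\tau$, the functions $\phi_j$ with $j\notin J$, and the right-hand side $\Psi_{w,k}$ of \eqref{eq:psisigma} are defined on $P$. Note that $P$ does not depend on $(w,k)$, and that $\Psi_{w,k}$ makes sense for all real $(w,k)\in\Pcal$ with $w$ general.

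Given $p,p'\in P$, call an index $j\notin J$ \emph{active} if some $y_{j\alpha i}$ takes different values at $p$ and $p'$. Call $l\notin I$ active if $\gamma_l(p)\neq\gamma_l(p')$. Let $\mathscr B$ be the semialgebraic set of all $(w,k,p,p')\in\Pcal\times P\times P$ such that $w$ is general, at least $n_\sigma$ indices are active, and $\Psi_{w,k}(p)=\Psi_{w,k}(p')$. We claim that $\dim\mathscr B<\dim\Pcal$.

Take a point of $\mathscr B$ and keep $p$, $p'$ and $(w_l)_{l\in I}$ fixed. The remaining parameters range over an affine subspace of $\Pcal$, on which $\Psi_{w,k}(p)-\Psi_{w,k}(p')$ is an affine map to $N(\sigma)$. Let $T$ be the image of its linear part.

If $j$ is active, then for some $\alpha$ the difference $y_{j\alpha i}(p)-y_{j\alpha i}(p')$ is not constant in $i$, since both minima are zero. Raising one $k_{j\alpha i}$ and lowering another one by the same amount preserves \eqref{eq:param} and shows that $\bar e_j\in T$. If $l$ is active, we move $w_l$ in the direction of $w_l$ and adjust $k$ according to \eqref{eq:param}. The resulting vector of $T$ is $(\gamma_l(p)-\gamma_l(p'))\bar w_l$ plus a linear combination of the $\bar e_j$ with $j$ active. Hence $\bar w_l\in T$.

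Since $w$ is general, we conclude that $T=N(\sigma)$. So the equation imposes $n_\sigma$ independent conditions on the remaining parameters, and \eqref{eq:dimhyp} yields
\[
\dim\mathscr B\leq\dim\Pcal+2(d_I-|J|)-(n-|I|-|J|)<\dim\Pcal.
\]

There are finitely many pairs $(I,J)$. Hence there is a non-zero polynomial function $f_1$ on $\Pcal$ which vanishes on the projections of all the sets $\mathscr B$, and also wherever $w$ is not general. Choose a non-zero polynomial $f$ on $\Lambda$ such that $f_1$ is not identically zero on the fibre over $w$ if $f(w)\neq0$. Given $w$ and $\Sigma$ as in the theorem, we can now fix positive integers $k_{j\alpha i}$ with $(w,k)\in\Pcal$ and $f_1(w,k)\neq0$.

Suppose that $\Psi_{w,k}(p)=\Psi_{w,k}(p')$ for $p,p'\in P$. Then fewer than $n_\sigma$ indices are active. Their vectors in $N(\sigma)$ are linearly independent, and so all $\phi_j$ with $j\notin J$ and all $\gamma_l$ with $l\notin I$ agree at $p$ and $p'$. Moreover, at least one of the $n+1-|J|$ indices $j\notin J$ is not active. By \eqref{eq:y}, this gives $\tau(p)=\tau(p')$. We have shown that the map
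\[
\vartheta_{I,J}=\bigl(\tau,\ (\phi_j)_{j\notin J},\ (\gamma_l)_{l\notin I}\bigr)
\]
is constant on the fibres of $\Psi_{w,k}\colon P\to N(\sigma)$.

\medskip\noindent\emph{Step 4: Charts.}
A \emph{chart} for a regular tuple $s$ consists of a cone $\sigma=\sigma_{I,J}\in\Sigma$, an open set $\Omega\subset N_\sigma$ and a piecewise affine map $F$ on $N(\sigma)$ such that
\begin{equation}\label{eq:chart}
\vartheta_{I,J}=F\circ\pi_\sigma\circ\psi_{s,\trop}\qquad\text{on }\psi_{s,\trop}^{-1}(\Omega).
\end{equation}
We show that every point $z$ of $\psi_{s,\trop}(\Xan)$ lies in a chart. Let $z\in N(\sigma_{I,J})$. The fibre over $z$ is a compact subset of $X_{I,J}^\an$. It has a compact neighbourhood $V\subset V_{I,J}$, and $\xi(V)$ is contained in a compact polyhedral set $P'\subset P$. By Step 3, the compact polyhedral set $(\Psi_{w,k},\vartheta_{I,J})(P')$ is the graph of a map. Let $F$ be its extension from Lemma \ref{lem:extend}. As $\psi_{s,\trop}$ is a closed map, there is an open neighbourhood $\Omega\subset N_\sigma$ of $z$ whose preimage lies in $V$. This gives the chart.

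\medskip\noindent\emph{Step 5: Deformation of the sections.}
Cover $\psi_{s,\trop}(\Xan)$ by finitely many charts. In each $\Omega$, choose an open set $\Omega'$ and a compact neighbourhood $\Omega''\subset\Omega$ of $\overline{\Omega'}$, such that the $\Omega'$ still cover the image. Let $s'$ be close to $s$ in the $K$-vector space $\prod_jH^0(X,L_j)$. Then $s'$ is regular. By \eqref{eq:psi}, the point $\psi_{s',\trop}(x)$ depends continuously on $(s',x)$. As $\Xan$ is compact, the $\Omega'$ cover $\psi_{s',\trop}(\Xan)$ and we have
\[
\psi_{s',\trop}^{-1}(\Omega')\subset\psi_{s,\trop}^{-1}(\Omega'').
\]
The set on the right is compact and contains no zero of $s_j$ for $j\notin J$. So $\|s_j'\|=\|s_j\|$ holds on it for these $j$, if $s'$ is close enough to $s$. By \eqref{eq:psisigma}, neither side of \eqref{eq:chart} changes there. Thus the image of $\psi_{s',\trop}$ is covered by charts for all $s'$ in a neighbourhood of $s$. This neighbourhood is Zariski dense, also after base change to $\overline K$.

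\medskip\noindent\emph{Step 6: Injectivity.}
We work over $\overline K$ with regular tuples $s'$. Two distinct points $x,x'$ with the same image lie in the same set $X_{I,J}$. For fixed $x\neq x'$ in $X_I$, the values of the $s_j'$ at $x$ and $x'$ can be prescribed arbitrarily, because the $L_j$ are very ample. The homomorphism $\Gm^{n+1-|J|}\to O(\sigma)$ given by the $\bar e_j$ is surjective. Hence the conditions $x,x'\in X_{I,J}$ and $\psi_{s'}(x)=\psi_{s'}(x')$ have codimension at least $|J|+n_\sigma=n-|I|$. This exceeds $2d_I$. So $\psi_{s'}$ is injective on geometric points for Zariski general $s'$. Being proper, it is then finite and universally injective.

Next, fix $x\in X_I$ and a non-zero tangent vector $\partial$ at $x$. The values of the $s_j'$ and of their derivatives along $\partial$ can be prescribed arbitrarily. If $x\in X_{I,J}$ and $d\psi_{s'}(\partial)=0$, then the logarithmic derivative of \eqref{eq:psi} along $\partial$ vanishes for all $u\in M\cap\sigma^\perp$. These are $n_\sigma$ independent affine conditions on the logarithmic derivatives of the $s_j'$ with $j\notin J$. This holds in every characteristic, as the $e_j$ generate $N$. The total codimension is again at least $n-|I|$, while the pairs $(x,[\partial])$ vary in dimension at most $d_I+\edim X-1$. Under the hypothesis of (iii), a general $\psi_{s'}$ is therefore also injective on tangent spaces, and hence a closed embedding.

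We fix a Zariski general $s'$ in the neighbourhood from Step 5 and put $\psi=\psi_{s'}$.

\medskip\noindent\emph{Step 7: Conclusion.}
Cover $N_\Sigma$ by finitely many charts and by the complement $\Omega_\infty$ of $\psi_\trop(\Xan)$. Choose a subordinate smooth partition of unity. Over a chart, $\pi_\sigma\circ\psi_\trop$ is the tropicalization of a morphism to the torus $O(\sigma)$, and $\tau$ is a piecewise affine function of it. By Lemmas \ref{lem:sharp} and \ref{lem:control}, the form $\beta_j$ is there the pull-back of a $\delta$-form on $N(\sigma)$, and hence of a $\delta$-form on $\Omega$ \cite[Proposition 4.3.3]{BGK}. We use $0$ on $\Omega_\infty$ and glue with the partition of unity. This proves (i). In the same way, every $g_l-\gamma_l$ is the pull-back of a piecewise smooth function on $N_\Sigma$.

Let $E$ be as in (ii), and let $u\in M_\Q$ represent $\ell_E$ on $\sigma=\sigma_{I,J}$. Then $\langle u,e_j\rangle=0$ for $j\in J$ and $\langle u,w_l\rangle=b_l$ for $l\in I$. Together with \eqref{eq:psi}, this gives the formula for $\psi^{-1}(|E|)$, and $\psi^*(\mu E)=\mu\sum_lb_lA_l$ whenever $\mu E$ is Cartier. It also gives
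\[
\sum_lb_l\gamma_l-\langle u,\psi_\trop\rangle=\sum_{l\notin I}\bigl(b_l-\langle u,w_l\rangle\bigr)\gamma_l-\sum_{j\notin J}\langle u,e_j\rangle\phi_j.
\]
Over a chart, the right-hand side is a piecewise affine function of $\pi_\sigma\circ\psi_\trop$. So $\sum_lb_l\gamma_l$ is the pull-back of a Green function for $E$ on $\Omega$. On $\Omega_\infty$, we use the Green function $\ell_E$. The partition of unity glues these to a Green function for $E$ on $N_\Sigma$ with pull-back $\sum_lb_l\gamma_l$. Adding a tropicalization of $\sum_lb_l(g_l-\gamma_l)$ proves (ii).
\end{proof}

\subsection{Applications to forms and N\'eron divisors}

\begin{cor}\label{cor:Pn}
Any finite set of $\delta$-forms on $\Xan$ is tropicalized by a finite and universally injective morphism $X\to\PP^{2d+1}$, which is a closed embedding if $X$ is smooth.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $m=0$ to the fan of $\PP^{2d+1}$.
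\end{proof}

\begin{lemma}\label{lem:split}
Let $D_0,\dots,D_d$ be Cartier divisors which intersect properly. Then $D_i=A_i^+-A_i^-$ for effective Cartier divisors $A_i^\pm$ such that the sets $Z_i=|A_i^+|\cup|A_i^-|$ intersect properly.
\end{lemma}

\begin{proof}
We replace the sets $|D_i|$ by the sets $Z_i$ one at a time. The ideal of denominators $\mathscr I=\Ocal_X\cap\Ocal_X(-D_i)$ is trivial outside $|D_i|$. Choose a line bundle $H$ such that $\mathscr I\otimes H$ is globally generated, and let $A_i^-$ be the divisor of a general section of $\mathscr I\otimes H\subset H$. Then $A_i^+=D_i+A_i^-$ is effective and $Z_i=|D_i|\cup|A_i^-|$. Let $V$ be an irreducible component of an intersection of some of the other sets. If $V\subset|D_i|$, then $V\cap Z_i=V\cap|D_i|$. Otherwise $V\not\subset Z_i$ by the generality of the section. In both cases, the dimension bound is preserved.
\end{proof}

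\begin{prop}\label{prop:exist}
In the situations of Theorems \ref{thmA} and \ref{thmB}, there is a finite and universally injective morphism $\psi$ satisfying {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem \ref{thmA}, such that the image meets the torus and the sets $\psi^{-1}(|E_i|)$ intersect properly.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:split} and put $A_{2i+1}=A_i^+$ and $A_{2i+2}=A_i^-$. Choose Green functions for these two divisors whose difference is the given Green function for $D_i$. If $I$ meets $k$ of the pairs, then $d_I\leq d-k$ and $|I|\leq2k$. Hence $|I|+2d_I\leq2d$, which gives \eqref{eq:dimhyp} and $|I|+d_I\leq2d$. If all $D_i$ are effective, then we take $A_i^+=D_i$ and omit the $A_i^-$ together with their vectors. In this case, $|I|+d_I\leq d$.

For Theorem \ref{thmA}, we use the fan from Proposition \ref{prop:fanQ} and $\Lambda_l=\R w_l^0$. The tuples of positive integral multiples of the $w_l^0$ are Zariski dense in $\Lambda$, and $\Sigma$ is adapted to each of them. We pick one with $f(w)\neq0$. As $\Sigma$ is simplicial, there are toric $\Q$-Cartier divisors $F_l$ with $\ell_{F_l}(w_l)=1$ and $\ell_{F_l}=0$ on all other rays.

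For Theorem \ref{thmB}, we use $\Lambda_l=N_\R$ and Proposition \ref{prop:fanZ}. In the non-effective case, we apply this proposition with $2d+1$ in place of $d$. It gives a tuple $w$ with $f(w)\neq0$, a fan, and Cartier divisors $F_l$. The fan is adapted by the above bounds for $|I|+d_I$.

In both cases, let $E_i$ be the divisor $F_l$ belonging to $A_i^+$, minus the one belonging to $A_i^-$ if the latter is present. Theorem \ref{thm:main} gives the claim, with $\psi^{-1}(|E_i|)=Z_i$.
\end{proof}

\section{Local heights}\label{sec:heights}

In this section, $K$ is arbitrary again. We write local heights as integrals of $\delta$-forms, simultaneously on the analytic and on the tropical side. The construction is in the spirit of Burgos's description of the $*$-product by partitions of unity \cite{Bur}.

\subsection{Local heights as integrals}\label{ss:heights}

We work either on $\Xan$ for a proper variety $X$, with algebraic cycles and $S(D)=|D|^\an$, or on $N_\Sigma$ for a complete fan $\Sigma$, with classical tropical cycles and tropical N\'eron divisors. In both settings, we use the following facts from \cite{BGK}. The integral $\int_Z$ over a cycle $Z$ vanishes on $d'$- and $d''$-exact $\delta$-forms \cite[Corollary 4.5.5, Example 7.4.2]{BGK}. If $D$ meets $Z$ properly, then $D\cdot Z$ is supported in $S(D)\cap|Z|$, and for a $\delta$-form $\Theta$ we have the Poincar\'e--Lelong formula
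\begin{equation}\label{eq:PL}
\int_Zg\,d'd''\Theta=\int_Zc_1(D,g)\wedge\Theta-\int_{D\cdot Z}\Theta,
\end{equation}
see \cite[Theorem 5.6.3, Remark 6.1.6, Example 7.4.8]{BGK}.

Let $Z$ be a cycle of dimension $t$, and let $\widehat D_0,\dots,\widehat D_t$ be N\'eron divisors with $|Z|\cap\bigcap_iS(D_i)=\emptyset$.

\begin{definition}
A \emph{truncation} is a family $h=(h_0,\dots,h_t)$ of piecewise smooth functions for which there are open sets $W_0,\dots,W_t$ covering $|Z|$, such that $W_i$ is disjoint from $S(D_i)$ and $h_i=g_i$ on $W_i$. We put $\omega_i=c_1(\widehat D_i)$, $\eta_i=\omega_i-d'd''h_i$ and
\[
\Theta(h)=\sum_{i=0}^th_i\,\eta_0\wedge\dots\wedge\eta_{i-1}\wedge\omega_{i+1}\wedge\dots\wedge\omega_t.
\]
\end{definition}

Truncations exist: we multiply the $g_i$ by suitable smooth cut-off functions. Note that $\eta_i$ vanishes on $W_i$.

\begin{prop}\label{prop:height}
The number $\lambda_{\widehat D_0,\dots,\widehat D_t}(Z)=\int_Z\Theta(h)$ is independent of $h$ and symmetric in the $\widehat D_i$. If $D_t$ meets $Z$ properly, then
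\begin{equation}\label{eq:induction}
\lambda_{\widehat D_0,\dots,\widehat D_t}(Z)=\lambda_{\widehat D_0,\dots,\widehat D_{t-1}}(D_t\cdot Z)+\int_Zg_t\,\omega_0\wedge\dots\wedge\omega_{t-1},
\end{equation}
where the first summand is zero for $t=0$. If $D_0,\dots,D_t$ intersect $Z$ properly, then
\[
\lambda_{\widehat D_0,\dots,\widehat D_t}(Z)=\bigl(\widehat D_0*\dots*\widehat D_t*(Z,0)\bigr)(1).
\]
\end{prop}

\begin{proof}
Expanding the $\eta_j$, we get
\[
\Theta(h)=\sum_{\emptyset\neq J\subset\{0,\dots,t\}}(-1)^{|J|-1}h_{\max J}\bigwedge_{j\in J\setminus\{\max J\}}d'd''h_j\wedge\bigwedge_{j\notin J}\omega_j.
\]
We have $h_id'd''h_j-h_jd'd''h_i=d'(h_id''h_j)+d''(h_jd'h_i)$. So the integral of the summand for $J$ does not change if $\max J$ is replaced by another element of $J$. Hence $\int_Z\Theta(h)$ is symmetric in the pairs $(\widehat D_i,h_i)$.

Assume that $D_t$ meets $Z$ properly and let $h'=(h_0,\dots,h_{t-1})$. This is a truncation for $D_t\cdot Z$, because $W_t$ is disjoint from $S(D_t)$. We have
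\begin{align*}
\Theta(h)&=\Theta(h')\wedge\omega_t+h_t\,\eta_0\wedge\dots\wedge\eta_{t-1},\\
d'd''\Theta(h')&=\omega_0\wedge\dots\wedge\omega_{t-1}-\eta_0\wedge\dots\wedge\eta_{t-1}.
\end{align*}
Thus \eqref{eq:PL} gives
\[
\int_Z\Theta(h)=\int_{D_t\cdot Z}\Theta(h')+\int_Zg_t\,\omega_0\wedge\dots\wedge\omega_{t-1}-\int_Z(g_t-h_t)\,\eta_0\wedge\dots\wedge\eta_{t-1}.
\]
The last integrand vanishes on every $W_i$, so the last integral is zero.

Independence of $h$ now follows by induction on $t$. Indeed, we may assume that $Z$ is a prime cycle, or a non-zero tropical cycle of a single sedentarity. Then some $D_i$ meets $Z$ properly, and by symmetry we may assume that $i=t$. This also proves \eqref{eq:induction}. For proper intersections, iterating \eqref{eq:induction} gives
\[
\sum_{i=0}^t\int_{D_{i+1}\cdots D_t\cdot Z}g_i\,\omega_0\wedge\dots\wedge\omega_{i-1},
\]
which is the value of the $*$-product at $1$ by \cite[Definitions 6.1.7, 7.6.1]{BGK}.
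\end{proof}

The proof shows that symmetry and the induction formula \eqref{eq:induction} determine $\lambda$. So on $\Xan$, we recover the local heights of \cite[\S 12]{GK} and \cite[\S 8.2]{BGK}. On $N_\Sigma$, we call $\lambda$ the \emph{tropical local height}.

\subsection{The tropical formula}

Let $X$ be proper and let $\Sigma$ be complete. Let $\psi\colon X\to X_\Sigma$ be a morphism whose image has dimension $d$ and meets the torus. The cycle $C=\psi_{\trop,*}(X)$ is the tropical cycle of $\psi(X)$ multiplied by the degree of $X$ over $\psi(X)$. Its support is $\psi_\trop(\Xan)$.

\begin{prop}\label{prop:compare}
If $\widehat E_i$ tropicalizes $\widehat D_i$ along $\psi$ for $i=0,\dots,d$ and if $|C|\cap\bigcap_iS(E_i)=\emptyset$, then $\lambda_{\widehat D_0,\dots,\widehat D_d}(X)=\lambda_{\widehat E_0,\dots,\widehat E_d}(C)$.
\end{prop}

\begin{proof}
A truncation $h$ for $C$ pulls back to a truncation for $X$. The map $\psi_\trop^*$ respects products, differentials and first Chern forms \cite[Propositions 7.2.3, 7.5.3]{BGK}. Hence $\Theta(h\circ\psi_\trop)=\psi_\trop^*\Theta(h)$. The integral of this form over $\Xan$ equals $\int_C\Theta(h)$ by \cite[Example 7.2.5, Proposition 7.2.6]{BGK}.
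\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
By Proposition \ref{prop:exist}, only (iii) remains to be shown. For $I\subset\{0,\dots,d\}$, the set $|C|\cap\bigcap_{i\in I}S(E_i)$ is the tropicalization of $\bigcap_{i\in I}\psi^{-1}(|E_i|)$. By the Bieri--Groves theorem, applied on each orbit, its dimension is at most $d-|I|$. So the $E_i$ intersect $C$ properly, and \eqref{eq:formula} follows from Propositions \ref{prop:height} and \ref{prop:compare}.
\end{proof}

\subsection{Proper varieties}

\begin{proof}[Proof of Theorem \ref{thmC}]
Truncations pull back along proper birational morphisms. So local heights are invariant under such morphisms by the transformation formula \cite[Proposition 7.2.6]{BGK}. By Chow's lemma, we may assume that $X$ is projective.

Write $\Ocal(D_i)$ as a quotient of two very ample bundles with Weil metrics, and let $\gamma_i$ be the resulting Green function for $D_i$. By Lemma \ref{lem:control}, we have $g_i=\gamma_i+G_i\circ\tau$ with $G_i$ piecewise smooth. The functions $\gamma_i$ and $\tau$ are built from the valuations of finitely many rational functions. Hence there are a dense open subset $U\subset X\setminus\bigcup_i|D_i|$ and a closed embedding $\varphi\colon U\to\Gm^a$ such that $\gamma_i=F_i\circ\varphi_\trop$ and $\tau=T\circ\varphi_\trop$ on $U^\an$. Here $F_i$ and $T$ are rational piecewise affine maps on $\R^a$, and $T$ is bounded.

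The set $C'=\varphi_\trop(U^\an)$ is a finite union of rational $d$-dimensional polyhedra $\Delta$. The linear span of each difference $\Delta-\Delta'$ has dimension at most $2d+1$. Choose a homomorphism $L\colon\Z^a\to N=\Z^{2d+1}$ whose real extension is injective on all these spans. Then $L|_{C'}$ has a Lipschitz inverse. By Lemma \ref{lem:extend}, this inverse extends to a rational piecewise affine map $\Xi\colon N_\R\to\R^a$. We put
\[
g_{i,\trop}=F_i\circ\Xi+G_i\circ T\circ\Xi.
\]
Let $\psi\colon U\to\Gm^{2d+1}$ be the composition of $\varphi$ with the homomorphism induced by $L$. Its image has dimension $d$, and $g_i=g_{i,\trop}\circ\psi_\trop$ on $U^\an$.

Choose a finite arrangement of rational affine hyperplanes such that $F_i\circ\Xi$ and $T\circ\Xi$ are affine on its cells and such that the $L(\Delta)$ are unions of cells. Let $\Sigma$ be a smooth projective fan such that the recession cones of all cells are unions of cones of $\Sigma$. By \cite[Example 5.3.6]{BGK}, applied after clearing denominators, $F_i\circ\Xi$ is a Green function for a toric $\Q$-Cartier divisor $E_i$. For the same reason, the bounded map $T\circ\Xi$ is piecewise smooth on $N_\Sigma$. Near a point of $N(\sigma)$, it is therefore the pull-back of a piecewise affine map on $N(\sigma)$. So $\widehat E_i=(E_i,g_{i,\trop})$ is a tropical N\'eron divisor.

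Let $X'$ be the normalization of the closure of the graph of $\psi$ in $X\times X_\Sigma$, with projections $\pi$ and $\psi$. If $\mu E_i$ is Cartier, then $\psi^*(\mu E_i)$ and $\mu\pi^*D_i$ have the same Green function. A local equation of their difference thus has locally bounded valuation, and it is a unit by normality. Hence $\widehat E_i$ tropicalizes $\pi^*\widehat D_i$.

Suppose that $|C|$, which is the closure of $L(C')$, meets a stratum $N(\sigma)\subset\bigcap_iS(E_i)$. By \cite[Lemma 2.1.1]{BGK} and the choice of $\Sigma$, the cone $\sigma$ lies in the recession cone of some $L(\Delta)$. Choose $w\in\sigma$ with $\ell_{E_i}(w)\neq0$ for all $i$. Along a ray in $L(\Delta)$ with direction $w$, all $|g_{i,\trop}|$ tend to infinity. So there is a sequence in $U^\an$ on which all $|g_i|$ tend to infinity. A cluster point in the compact space $\Xan$ lies in every $|D_i|^\an$, a contradiction. Now Proposition \ref{prop:compare} applies to $X'$ and proves the formula.
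\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove Theorem \ref{thmD}. The first obstruction is topological, and the second one comes from the Picard group modulo $p$.

\subsection{The bound \texorpdfstring{$2d+1$}{2d+1}}

We use Skopenkov's theorem that there is no continuous injection of $(K_{3,3})^d$ into $\R^{2d}$, where $K_{3,3}$ is the complete bipartite graph \cite[Theorem 1]{Sko}.

\begin{prop}\label{prop:top}
Let $K$ be non-trivially valued. There are a smooth projective variety $X$ of dimension $d$ and a piecewise linear map $\tau\colon\Xan\to\R^{6d}$ with the following property. If $\varphi\colon U\to\Gm^n$ is a morphism on a dense open subset and $\tau$ is constant on the fibres of $\varphi_\trop$, then $n\geq2d+1$.

If $v(K^\times)$ is countable, then every very ample effective divisor on $X$ has a Green function with the same property.
\end{prop}

\begin{proof}
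Choose $\varpi\in K$ with $0<v(\varpi)<\infty$. Let $\ell_1,\ell_2,\ell_3$ be the linear forms $x_0$, $x_1$, $x_0-x_1$ on $\PP^1$. Over the valuation ring, consider the curve in $\PP^1\times\PP^1$ given by
\[
\prod_{a=1}^3\ell_a(x)\prod_{b=1}^3\ell_b(y)=\varpi F(x,y).
\]
Here $F$ has bidegree $(3,3)$ and its reduction is non-zero at the nine points $\ell_a(x)=\ell_b(y)=0$. This is a strictly semistable model of a smooth curve $Y$, with skeleton $K_{3,3}$. On the skeleton, the six functions $\min(v(\varpi),-\log\|\ell_a(x)\|)$ and $\min(v(\varpi),-\log\|\ell_b(y)\|)$ are the barycentric coordinates multiplied by $v(\varpi)$.

Let $X=Y^d$, and let $\tau$ consist of the pull-backs of these functions from the $d$ factors. The product model is strictly polystable. Its skeleton $S\subset\Xan$ lies over the generic point of $X$, and the projections identify $S$ with $(K_{3,3})^d$ \cite[\S 5]{Ber}. Thus $S\subset U^\an$ and $\tau$ is injective on $S$. It follows that $\varphi_\trop$ is injective on $S$, and so $n\geq2d+1$.

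Now assume that the field $k\subset\R$ generated by $v(K^\times)$ is countable. Choose real numbers $\theta_1,\dots,\theta_{6d}$ such that $1,\theta_1,\dots,\theta_{6d}$ are linearly independent over $k$. Let $\gamma$ be the Green function of the given divisor for a Weil metric, and put $g=\gamma+\sum_c\theta_c\tau_c$. Suppose that $g$ is constant on the fibres of $\varphi_\trop$.

After shrinking $U$, the image $P$ of $U^\an$ under $(\varphi_\trop,\gamma,\tau)$ is a polyhedral set defined over $k$ by the Bieri--Groves theorem. Consider the pairs in $P\times P$ with equal $\varphi_\trop$-components and different $\tau$-components. They are described by linear equations and inequalities over $k$. So if such a pair exists, then there is one with coordinates in $k$. But $g$ separates the two points of such a pair, a contradiction. Hence $\tau$ is constant on the fibres of $\varphi_\trop$, and $n\geq2d+1$.
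\end{proof}

In particular, Corollary \ref{cor:Pn} and the full statement of Theorem \ref{thmA} are optimal over every non-trivially valued field.

\subsection{The bound \texorpdfstring{$\nu(d)$}{nu(d)}}

\begin{prop}\label{prop:code}
Let $K$ be algebraically closed of characteristic zero, let $d\geq3$ and let $p$ be a prime. There are a smooth projective variety $X$ of dimension $d$ and properly intersecting prime divisors $D_0,\dots,D_d$ with the following property. If $D_i=\psi^*E_i$ for a morphism $\psi\colon X\to X_\Sigma$ and toric Cartier divisors $E_i$, then $C_p(\dim X_\Sigma,d)$ holds.
\end{prop}

\begin{proof}
By the Godeaux--Serre construction \cite[Proposition 15]{Ser}, the group $G=(\Z/p)^d$ acts freely on a smooth complete intersection $\widetilde X$ of dimension $d$. Let $X=\widetilde X/G$. We have $\Pic\widetilde X=\Z$ by the Lefschetz theorem, and the kernel of $\Pic X\to\Pic\widetilde X$ is $\Hom(G,K^\times)$. Hence $\Pic X\simeq\Z\oplus(\Z/p)^d$, and every prime divisor on $X$ is ample. In particular, any $d$ prime divisors have a common point. Let $D_0,\dots,D_d$ be general very ample divisors whose classes form a basis of $\Pic X/p\Pic X$.

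Replacing $X_\Sigma$ by an orbit closure, we may assume that $\psi(X)$ meets the torus. For a prime divisor $P$ on $X$, define $v_P\in N$ by $\langle u,v_P\rangle=\ord_P(\psi^*\chi^u)$. Let $V\subset N/pN$ be spanned by the classes $\bar v_P$ with $P\neq D_0,\dots,D_d$. If $u\in M$ annihilates $V$, then the divisor of $\psi^*\chi^u$ is congruent to $\sum_i\langle u,v_{D_i}\rangle D_i$ modulo $p$. By the choice of the $D_i$, all $\langle u,v_{D_i}\rangle$ are then divisible by $p$. This shows that $\bar v_{D_i}\in V$ for all $i$.

Choose prime divisors $P_1,\dots,P_{n'}$, different from the $D_i$, whose vectors form a basis of $V$. Suppose that there is a non-trivial linear relation among at most $d$ of the vectors $\bar v_{P_j}$ and $\bar v_{D_i}$. It involves some $\bar v_{D_i}$ with a non-zero coefficient. The divisors occurring in it have a common point $x$. Let $\chi^u$ be an equation of $E_i$ near $\psi(x)$. Then $\psi^*\chi^u$ is an equation of $D_i$ near $x$. So $u$ takes the value $1$ on $v_{D_i}$ and vanishes on the other vectors of the relation, a contradiction. This proves $C_p(n',d)$, and we have $n'\leq\dim X_\Sigma$.
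\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
For (i), we take general very ample divisors $D_i$ on the variety from Proposition \ref{prop:top}, and we choose $g_0$ as in that proposition. Given $\psi$, a dense open subset of $U$ is mapped into a single orbit. This orbit is a torus of dimension at most $\dim X_\Sigma$, so (i) follows.

If $\nu(d)=2d+1$, then the same example proves (ii). Otherwise $d\geq3$, and $C_p(\nu(d)-1,d)$ fails for some prime $p$. Then we use Proposition \ref{prop:code} for this prime, with arbitrary Green functions.
\end{proof}

\subsection{The hypotheses of Theorem \ref{thmA}}

\begin{rem}\label{rem:hyp}
Three of the hypotheses cannot be omitted.
\begin{enumerate}
\item \emph{The valuation has to be non-trivial.} Over a trivially valued field, $\psi_\trop$ maps every closed point of $X$ to the origin of some stratum $N(\sigma)$. For a fixed fan, this bounds the number of values which a tropicalized function can take on closed points. No such bound holds for the piecewise smooth functions on $(\PP^1)^\an$.

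\item \emph{The variety has to be projective.} This is obvious for a projective target. Moreover, any two points of a toric variety lie in a common affine open subset \cite{Wlo}. Hironaka's smooth proper threefold does not have this property, so it has no finite morphism to any toric variety.

\item \emph{A closed embedding requires a bound for $\edim X$.} Let $X\subset X_\Sigma$ be closed. We may assume that $X$ meets the torus. Let $x\in X(K)\cap O(\sigma)$ be a point with factorial local ring. The ideal $\mathfrak m_x$ is generated by $\dim X_\Sigma-\dim\sigma$ functions together with some characters. Characters which are linearly independent in $\mathfrak m_x/\mathfrak m_x^2$ are pairwise non-associated primes. So their exponents are linearly independent modulo $\sigma^\perp$, and there are at most $\dim\sigma$ of them. Hence $\dim X_\Sigma\geq\dim\mathfrak m_x/\mathfrak m_x^2$. For fixed $d\geq4$, the vertices of cones over smooth complete intersections are factorial points with arbitrarily large tangent spaces.
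\end{enumerate}
\end{rem}

\end{document}
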